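\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\spn}{\mathfrak{sp}(n)}

\begin{document}
\title{Hypercomplex Structures and Complete\\ Quaternionic K\"ahler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Alekseevsky, Marchiafava \& Pontecorvo conjectured that quaternionic
  hyperbolic space is the only complete simply connected quaternionic
  K\"ahler manifold of negative scalar curvature with a compatible
  hypercomplex structure.  We classify all such manifolds.  In dimension
  $4n$, those of bounded curvature form an $n$-parameter family of pairwise
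  non-isometric metrics on $\RR^{4n}$, and the others are cusps over
  transversely hyperK\"ahler manifolds.  In particular, the conjecture
  fails in every dimension even for pinched negative curvature.  The proof
  rests on a local correspondence with hyperK\"ahler manifolds carrying a
  triholomorphic homothety.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{AMP} Alekseevsky, Marchiafava \& Pontecorvo studied the complex
structures that are compatible with a quaternionic K\"ahler metric.  Locally
there are many of these, but the existence of an anti-commuting pair is a
strong restriction.  A quaternionic K\"ahler manifold with a global
compatible hypercomplex structure $I,J,K$ is called \emph{hyper-Hermitian
quaternionic K\"ahler}, or hHqK.  For non-zero scalar curvature there are no
compact examples.  Quaternionic hyperbolic space $\HH H^n$ is a complete
one, and it was conjectured in \cite{AMP} to be the only complete simply
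connected example of negative scalar curvature; we follow the formulation in
\cite[\S1]{Alexandrov}.

The three Hermitian structures of an hHqK manifold share a Lee
form~$\varphi$.  Alexandrov \cite{Alexandrov} determined the locally
symmetric hHqK manifolds, and described locally all those with $d\varphi=0$.
In dimension four, non-closed Lee forms were treated locally by Calderbank
\cite{Calderbank} and by Apostolov \& Gauduchon \cite{AG}.  More recently,
Fowdar \cite{Fowdar} obtained complete hHqK metrics on bundles over
hyperK\"ahler manifolds.  Their universal covers already contradict the
conjecture as literally stated, cf.\ Remark~\ref{rem:cusp}, but they have
closed Lee form and their curvature is unbounded unless they are symmetric.
This leaves open the local structure for $d\varphi\ne0$ in dimension greater
than four, the conjecture for metrics of bounded curvature, and the problem
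of finding all complete examples.

In this paper we settle these questions.  The complete simply connected hHqK
manifolds are those of Table~\ref{tab:complete}.  In its second row, $B$ is
an element of $\spn$ and
\begin{equation}
  \label{eq:gB}
  g_B=g_0-\frac{(\xi^\flat)^2}{1+g_0(\xi,\xi)}
  +(I_0\xi^\flat)^2+(J_0\xi^\flat)^2+(K_0\xi^\flat)^2,
  \qquad \xi_x=\tfrac12x+Bx,
\end{equation}
where $(g_0,I_0,J_0,K_0)$ is the flat structure on $\HH^n$ and
$\xi^\flat=g_0(\xi,\cdot)$.  The metric $g_B$ has bounded curvature,
determines $B$ up to conjugation, and is symmetric only for $B=0$.  It is
negatively curved when $B$ is small.

The main observation concerns the $\SP(1)$-connection forms in the frame
$I,J,K$.  Wherever their exterior derivatives are non-degenerate, these are
the K\"ahler forms of a second almost hyper-Hermitian structure.  They are
closed, so Hitchin's lemma \cite{Hitchin} makes that structure
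hyperK\"ahler.  No primitive of $\varphi$ is needed.

Definitions and the basic equations are collected in~\S\ref{sec:prelim}.
The local correspondence is Theorem~\ref{thm:local}, and the case in which
it degenerates is dealt with in~\S\ref{sec:constant}.  The classification is
Theorem~\ref{thm:complete}.  In~\S\ref{sec:curv} we study the curvature of
$g_B$ and draw the consequences for the conjecture.

\begin{table}[tp]
  \centering
  \begin{tabular}{cclll}
    \hline
    $\nu$&$|\varphi|$&Manifold&Lee form&Curvature\\
    \hline
    $0$&$0$&hyperK\"ahler&zero&Ricci-flat\\
    $-1$&$<1$&$(\HH^n,g_B)$&closed only if $B=0$&bounded\\
    $-1$&$1$&cusp $\RR\times P$&exact&unbounded, or $\HH H^n$\\
    \hline
  \end{tabular}
  \caption{Complete simply connected hHqK manifolds, up to scale.  Here
    $\nu$ is the reduced scalar curvature.}
  \label{tab:complete}
\end{table}

\section{Preliminaries}
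\label{sec:prelim}

Throughout, $M$ is a connected manifold of dimension $4n$, $n\geqslant1$.
An \emph{almost hyper-Hermitian structure} consists of a metric $g$ and
orthogonal almost complex structures $I$, $J$ and $K=IJ=-JI$.  Metrics are
positive definite unless we say otherwise.  The K\"ahler forms are
$\omega_A(X,Y)=g(AX,Y)$, for $A=I,J,K$.  Since $\omega_I(JX,Y)=\omega_K(X,Y)$,
they determine $I$, $J$, $K$ and~$g$.  Multiplying the three forms by a
constant multiplies $g$ by that constant.

For one-forms we write $A\psi=-\psi\circ A$, $\psi^2=\psi\otimes\psi$ and
$\psi\wedge\chi=\psi\otimes\chi-\chi\otimes\psi$.  Each equation in $I,J,K$
stands also for its cyclic permutations.

\subsection{Connection Forms}
Suppose that $I,J,K$ span the quaternionic structure of a quaternionic
K\"ahler metric~$g$.  For $n=1$ this means that $g$ is Einstein and that the
Weyl tensor annihilates the~$\omega_A$.  Write the scalar curvature as
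$4n(n+2)\nu$; we allow $\nu=0$.  There are then one-forms $\lambda_A$ with
\begin{gather}
  \label{eq:nabla}
  \nabla I=\lambda_K\otimes J-\lambda_J\otimes K,\\
  \label{eq:curv}
  d\lambda_I+\lambda_J\wedge\lambda_K=-\nu\,\omega_I.
\end{gather}
Conversely, these two equations say that the structure is quaternionic
K\"ahler.  The structures $I,J,K$ are all integrable, i.e., $M$ is hHqK, if
and only if
\begin{equation}
  \label{eq:Lee}
  \lambda_A=A\varphi,\qquad A=I,J,K,
\end{equation}
for a single one-form $\varphi$, the \emph{Lee form}.  For these facts see
\cite{AMP} or \cite[Lemma~3.2, Proposition~3.3]{Alexandrov}.

We write $\xi$ for the vector field dual to $\varphi$ and put
$u=|\varphi|^2$.  Condition~\eqref{eq:Lee} then reads
$\lambda_A=\iota_\xi\omega_A$, and so $\lambda_A(\xi)=0$.  A constant
rescaling of $g$ leaves $\varphi$ unchanged.  When $\nu=-1$, the sectional
curvatures of $\HH H^n$ lie in $[-1,-\frac14]$.

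The next result is contained in \cite[Proposition~3.4]{Alexandrov}.

\begin{lemma}
  \label{lem:du}
  On an hHqK manifold, $d\varphi$ has type $(1,1)$ for each of $I,J,K$, and
  $du=-(u+\nu)\varphi-\iota_\xi d\varphi$.  In particular,
  \begin{equation}
    \label{eq:ode}
    \xi(u)=-u(u+\nu).
  \end{equation}
\end{lemma}

\begin{proof}
  Put $T=\nabla\varphi$.  From \eqref{eq:nabla} and \eqref{eq:Lee} we get
  \[
    (\nabla_X\lambda_I)(Y)=-(\lambda_J\wedge\lambda_K)(X,Y)-T(X,IY).
  \]
  Evaluating \eqref{eq:curv} on $(X,IY)$ now gives
  \[
    T(X,Y)+T(IY,IX)=(\lambda_J^2+\lambda_K^2-\nu g)(X,Y).
  \]
  The skew part of this equation says that $d\varphi$ is $I$-invariant.  For
  the symmetric part $S$ of $T$, add the equations for $I$ and $J$ and
  subtract the equation for $K$ evaluated on $(IX,IY)$.  The result is
  \[
    2S=-\varphi^2+\lambda_I^2+\lambda_J^2+\lambda_K^2-\nu g.
  \]
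  It remains to note that $du(X)=2S(X,\xi)+d\varphi(X,\xi)$.
\end{proof}

\subsection{Hitchin's Lemma}
We will need \cite[Lemma~6.8]{Hitchin} in arbitrary signature, together with
its quaternionic K\"ahler version, cf.\ \cite{Swann} and
\cite[Lemma~3.1]{Alexandrov}.  We recall the argument.

\begin{lemma}[Hitchin]
  \label{lem:Hitchin}
  Suppose that an almost hyper-Hermitian structure of any signature
  satisfies $d\omega_I=\lambda_K\wedge\omega_J-\lambda_J\wedge\omega_K$ for
  some one-forms~$\lambda_A$.  Then \eqref{eq:nabla} holds.  In particular,
  if the three K\"ahler forms are closed, the structure is hyperK\"ahler.
\end{lemma}

\begin{proof}
  Fix a point $p$.  Rotate the frame $I,J,K$ by an $\mathrm{SO}(3)$-valued
  function which is the identity at $p$ and has suitable derivative there.
  This reduces the claim at $p$ to the case where the $\lambda_A$, and hence
  the $d\omega_A$, vanish at~$p$.  The kernel of $\Theta=\omega_J+i\omega_K$
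  is $T^{0,1}_I$.  For sections $X,Y$ of this kernel,
  $\iota_{[X,Y]}\Theta=-d\Theta(X,Y,\cdot)$.  So the Nijenhuis tensor of $I$
  vanishes at~$p$.  As $\nabla I$ is linear in this tensor and $d\omega_I$,
  it vanishes at $p$ too.
\end{proof}

When $\nu\ne0$, the exterior derivative of \eqref{eq:curv} is the hypothesis
of Lemma~\ref{lem:Hitchin}.  We thus have:

\begin{lemma}
  \label{lem:criterion}
  Let $\xi$ be a vector field on an almost hyper-Hermitian manifold.  If the
  forms $\lambda_A=\iota_\xi\omega_A$ satisfy \eqref{eq:curv} for a constant
  $\nu\ne0$, then the structure is hHqK, with Lee form $g(\xi,\cdot)$.\qed
\end{lemma}

\section{HyperK\"ahler Modifications}
\label{sec:local}

Equation \eqref{eq:curv} shows that $\nu\omega_I+\lambda_J\wedge\lambda_K$ is
closed.  We first examine the linear algebra of such forms.

Consider a hyper-Hermitian vector space of any signature and a vector~$\xi$.
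Put $\varphi=g(\xi,\cdot)$, $u=g(\xi,\xi)$ and $\lambda_A=\iota_\xi\omega_A$.
For a real number $c$ with $m:=1+cu\ne0$, define the
\emph{$c$-modification} by
\begin{equation}
  \label{eq:mod}
  \omega_I'=\omega_I+c\,\lambda_J\wedge\lambda_K,\qquad
  g'=g-\frac cm\,\varphi^2+c\sum_A\lambda_A^2.
\end{equation}

\begin{lemma}
  \label{lem:mod}
  The $\omega_A'$ are the K\"ahler forms of a hyper-Hermitian structure with
  metric~$g'$.  Moreover:
  \begin{enumerate}
  \item[{\rm (a)}] if $u\ne0$, then $g'=g$ on $(\HH\xi)^\perp$, whereas on
    $\HH\xi$ the sign of the metric is multiplied by that of~$m$;
  \item[{\rm (b)}] $\iota_\xi\omega_A'=\lambda_A$ and
    $g'(\xi,\cdot)=\varphi/m$;
  \item[{\rm (c)}] the $(-c)$-modification of the new structure, by the same
    vector $\xi$, is defined and is the original structure.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose $u\ne0$.  All the tensors respect the splitting
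  $\HH\xi\oplus(\HH\xi)^\perp$, and nothing changes on the second summand.
  On the first we have
  \[
    g=\frac1u\Bigl(\varphi^2+\sum_A\lambda_A^2\Bigr),\qquad
    \omega_I=\frac1u(\varphi\wedge\lambda_I+\lambda_J\wedge\lambda_K).
  \]
  The expressions for $g'$ and $\omega_I'$ are obtained from these by
  replacing $\varphi$ by $\varphi/m$ and $1/u$ by $m/u$.  So they are
  hyper-Hermitian, (a) holds, and $\det g'=m^2\det g$.  By continuity in
  $\xi$, the last identity and the quaternion relations persist when $u=0$.

  Part (b) follows from $\lambda_A(\xi)=0$.  It gives $1-cg'(\xi,\xi)=1/m$,
  and (c) is then clear for the K\"ahler forms.
\end{proof}

Note that \eqref{eq:mod} is smooth in $\xi$, including at $\xi=0$.  It may
therefore be applied to a vector field with zeros.

\begin{theorem}
  \label{thm:local}
  Let $\nu\ne0$.
  \begin{enumerate}
  \item[{\rm (i)}] Let $M$ be hHqK with reduced scalar curvature $\nu$.  On
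    the open set where $u+\nu\ne0$, the forms $\omega_A^0=-d\lambda_A/\nu$
    define a hyperK\"ahler structure with metric
    \[
      g_0=g-\frac{\varphi^2}{u+\nu}+\frac1\nu\sum_A\lambda_A^2,
    \]
    and $\xi$ is a triholomorphic homothety:
    \begin{equation}
      \label{eq:homothety}
      L_\xi\omega_A^0=-\nu\,\omega_A^0.
    \end{equation}
    The metric $g_0$ is positive definite where $1+u/\nu>0$, and has
    signature $(4n-4,4)$ where $1+u/\nu<0$.
  \item[{\rm (ii)}] Conversely, let $(g_0,\omega_A^0)$ be hyperK\"ahler, let
    $\xi$ satisfy \eqref{eq:homothety}, and put $s=g_0(\xi,\xi)$.  Assume
    either that $g_0$ is positive definite and $s/\nu<1$, or that $g_0$ has
    signature $(4n-4,4)$ and $s<\nu<0$.  Then the $(-1/\nu)$-modification by
    $\xi$ is a positive definite hHqK structure, with reduced scalar
    curvature $\nu$ and Lee form $g_0(\xi,\cdot)/(1-s/\nu)$.
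  \end{enumerate}
  The two constructions are inverse to each other.
\end{theorem}

\begin{proof}
  For (i), equation \eqref{eq:curv} shows that the $\omega_A^0$ are the
  K\"ahler forms of the $(1/\nu)$-modification.  They are closed, so
  Lemma~\ref{lem:Hitchin} applies.  By Lemma~\ref{lem:mod}(b),
  $L_\xi\omega_A^0=d\iota_\xi\omega_A^0=d\lambda_A=-\nu\omega_A^0$.

  For (ii), put $\lambda_A=\iota_\xi\omega_A^0$ and
  $\omega_I=\omega_I^0-\nu^{-1}\lambda_J\wedge\lambda_K$.  Then
  $\lambda_A=\iota_\xi\omega_A$ and
  \[
    d\lambda_I=L_\xi\omega_I^0=-\nu\omega_I-\lambda_J\wedge\lambda_K.
  \]
  Now use Lemma~\ref{lem:criterion}.  The statements about signatures, the
  Lee form and inverses are the three parts of Lemma~\ref{lem:mod}, noting
  that $(1+u/\nu)(1-s/\nu)=1$.
\end{proof}

\begin{remark}
  For $d\varphi=0$, Alexandrov \cite[Theorem~5.1]{Alexandrov}, building on
  Swann \cite{Swann}, also uses Hitchin's lemma to produce a hyperK\"ahler
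  metric.  That metric is compatible with the original $I,J,K$, and its
  construction needs $\varphi$ to be closed.  Ours changes the complex
  structures along~$\HH\xi$.  For $n=1$, both sides of
  Theorem~\ref{thm:local} are known to be governed by hyperCR Einstein--Weyl
  spaces, by Calderbank \cite{Calderbank} and Gauduchon \& Tod \cite{GT}.
  For the radial field of a hyperK\"ahler cone, quaternionic K\"ahler
  metrics were constructed by reduction in \cite{Fowdar}.
\end{remark}

\section{Lee Forms of Constant Length}
\label{sec:constant}

Theorem~\ref{thm:local} gives no information on open sets where $u=-\nu$.
Here $\nu<0$, and we scale so that $\nu=-1$.

\begin{proposition}
  \label{prop:closed}
  If $M$ is hHqK with $\nu=-1$ and $u\equiv1$, then $d\varphi=0$.
\end{proposition}

\begin{proof}
  Put $F=d\varphi$.  By Lemma~\ref{lem:du}, the kernel of $F$ contains $\xi$
  and so contains~$\HH\xi$.  This settles $n=1$, so let $n\geqslant2$.

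  Write $\omega_I=\sigma_I+\varphi\wedge\lambda_I+\lambda_J\wedge\lambda_K$,
  where $\sigma_I$ has kernel $\HH\xi$.  Equation \eqref{eq:curv} and its
  exterior derivative become
  \begin{equation}
    \label{eq:sigma}
    d\lambda_A=\sigma_A+\varphi\wedge\lambda_A,\qquad
    d\sigma_A=\varphi\wedge\sigma_A-F\wedge\lambda_A.
  \end{equation}
  Hence
  \[
    L_{I\xi}\sigma_I=-F,\qquad L_{I\xi}\sigma_J=0,\qquad L_{I\xi}F=0.
  \]
  The local flow of $I\xi$ at time $\tau$ therefore pulls $\sigma_I$ back to
  $\sigma_I-\tau F$ and preserves~$\sigma_J$.  But
  $\sigma_I^{2n-2}=\sigma_J^{2n-2}$ everywhere, the powers being exterior
  ones.  So $(\sigma_I-\tau F)^{2n-2}$ is independent of~$\tau$.  The linear
  term shows that the real $(1,1)$-form $F$ on $(\HH\xi)^\perp$ is
  primitive.  The quadratic term gives $F\wedge F\wedge\sigma_I^{2n-4}=0$.
  For a primitive $(1,1)$-form the left-hand side is a negative multiple of
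  $|F|^2\sigma_I^{2n-2}$, and so $F=0$.
\end{proof}

We are now in a situation that was described locally in
\cite[\S5]{Alexandrov}.  To give the global version, call a
$(4n-1)$-manifold $P$ \emph{transversely hyperK\"ahler} if it carries
one-forms $\eta_I,\eta_J,\eta_K$ and a rank three distribution $\mathcal V$
with the following properties.  The $\eta_A$ restrict to a coframe of
$\mathcal V$; each $d\eta_A$ has kernel $\mathcal V$; and the $d\eta_A$ are
the K\"ahler forms of a hyper-Hermitian structure on $TP/\mathcal V$.  Write
$h$ for the corresponding metric on $TP/\mathcal V$, and give $P$ the metric
$h+\sum\eta_A^2$.  These manifolds occur, differently normalised, as the
degenerate $3$-$(\alpha,\delta)$-Sasaki manifolds of Agricola \& Dileo
\cite{AD}.

The frame of $\mathcal V$ dual to the $\eta_A$ consists of commuting fields
preserving these forms.  So locally $P=N\times\RR^3$ and
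$\eta_A=dz_A+\theta_A$, where the $\theta_A$ are one-forms on~$N$.  By
Lemma~\ref{lem:Hitchin}, $(N,h,d\theta_A)$ is hyperK\"ahler.

The \emph{cusp} over $P$ is $\RR\times P$ with
\begin{equation}
  \label{eq:cusp}
  g=dt^2+e^th+e^{2t}\sum_A\eta_A^2,\qquad
  \omega_I=d(e^t\eta_I)+e^{2t}\eta_J\wedge\eta_K.
\end{equation}

\begin{proposition}
  \label{prop:cusp}
  \leavevmode
  \begin{enumerate}
  \item[{\rm (a)}] A cusp is hHqK with $\nu=-1$, $\varphi=dt$ and
    $u\equiv1$.  It is complete if and only if $P$ is.
  \item[{\rm (b)}] An hHqK manifold with $\nu=-1$ and $u\equiv1$ is locally
    a cusp.  If it is complete and simply connected, it is a cusp globally.
  \item[{\rm (c)}] A cusp whose sectional curvature is bounded above or
    below is locally isometric to $\HH H^n$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For (a), apply Lemma~\ref{lem:criterion} with $\xi=\partial_t$ and
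  $\lambda_A=e^t\eta_A$.  If the cusp is complete, so is the closed
  submanifold $\{0\}\times P$.  Conversely, $t$ is bounded on a curve of
  finite length, and where $t$ is bounded $g$ is uniformly equivalent to the
  product metric.

  For (b), Proposition~\ref{prop:closed} allows us to write $\varphi=dt$.
  Since $\xi(t)=1$, the flow of $\xi$ identifies $M$ with $\RR\times P$,
  where $P=t^{-1}(0)$.  This is global when $M$ is complete and simply
  connected, as $\xi$ has unit length.  Put $\eta_A=e^{-t}\lambda_A$.  By
  \eqref{eq:sigma}, $d\eta_A=e^{-t}\sigma_A$.  Both $\eta_A$ and $d\eta_A$
  are annihilated by $\xi$, so $\eta_A$ is pulled back from~$P$.  These
  forms make $P$ transversely hyperK\"ahler, with $\mathcal V$ spanned by
  $I\xi,J\xi,K\xi$.  Equation \eqref{eq:curv} shows that the K\"ahler forms
  of $M$ are those of~\eqref{eq:cusp}.

  For (c), the cusp is locally a Riemannian submersion over the warped
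  product $(\RR\times N,dt^2+e^th)$.  For orthonormal $X,Y$ orthogonal to
  $\HH\xi$, O'Neill's formula gives
  \[
    \sec(X,Y)=e^{-t}\sec_N(X,Y)-\tfrac14-\tfrac34\sum_A\omega_A(X,Y)^2,
  \]
  where $\sec_N$ is the curvature of the projected plane.  As $N$ is
  Ricci-flat, $\sec_N$ takes both signs unless it is zero.  Letting
  $t\to-\infty$, we see that $N$ is flat.  Then $P$ is locally the
  quaternionic Heisenberg group, and \eqref{eq:cusp} is the metric of
  $\HH H^n$ in horospherical coordinates.
\end{proof}

Together, Theorem~\ref{thm:local} and Proposition~\ref{prop:cusp} describe
any hHqK manifold with $\nu\ne0$ near each point of a dense open set, namely
the complement of the boundary of $\{u=-\nu\}$.

\begin{remark}
  \label{rem:cusp}
  For torus bundles $P$, part (a) is in \cite[Theorem~1.1]{Fowdar}.  One may
  also take $P=N\times\RR^3$, with $N$ the Taub--NUT space.  This gives a
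  complete non-symmetric hHqK metric on $\RR^8$ with exact Lee form.  Thus
  the assertion of \cite[Proposition~6.1]{Alexandrov}, that a complete
  simply connected hHqK manifold with $\nu\ne0$ and closed Lee form is
  homothetic to $\HH H^n$, requires a further hypothesis.
  Theorem~\ref{thm:complete} shows that it holds when $|\varphi|$ is not
  constant.
\end{remark}

\section{Complete Structures}
\label{sec:complete}

Give $\HH^n$ its flat hyperK\"ahler structure, and regard $\spn$ as the
skew endomorphisms commuting with $I_0,J_0,K_0$.  For $B\in\spn$ the field
$\xi_x=\frac12x+Bx$ satisfies \eqref{eq:homothety} with $\nu=-1$.
Theorem~\ref{thm:local}(ii) thus gives an hHqK structure on the whole of
$\HH^n$, with the metric $g_B$ of~\eqref{eq:gB}.  We denote this hHqK
manifold by~$M_B$.

\begin{lemma}
  \label{lem:MB}
  Each $M_B$ is complete and has $u<1$.  Its Lee form is closed if and only
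  if $B=0$, and $M_0$ is isometric to $\HH H^n$.
\end{lemma}

\begin{proof}
  We have $s=g_0(\xi,\xi)\leqslant C|x|^2$ for a constant $C$.  The
  Cauchy--Schwarz inequality gives
  \[
    g_B\geqslant\frac{g_0}{1+s}\geqslant\frac{g_0}{1+C|x|^2},
  \]
  so $g_B$ is complete.  The Lee form is $\xi^\flat/(1+s)$, and $u=s/(1+s)$.
  At the origin, $d\varphi=2g_0(B\cdot,\cdot)$.

  If $B=0$, then $\varphi=d\log(1+|x|^2/4)$.  The substitution
  $|x|=2\sinh(r/2)$ turns the metric into
  \[
    dr^2+4\sinh^2(r/2)\,g_{\mathrm{hor}}+\sinh^2(r)\,g_{\mathrm{ver}},
  \]
  where $g_{\mathrm{hor}}+g_{\mathrm{ver}}$ is the unit sphere metric split
  along the quaternionic Hopf fibration.  This is $\HH H^n$ in polar
  coordinates.
\end{proof}

\begin{theorem}
  \label{thm:complete}
  Let $M$ be a complete hHqK manifold of dimension $4n\geqslant4$.  After a
  constant rescaling, exactly one of the following holds:
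  \begin{enumerate}
  \item[{\rm (i)}] $\nu=0$ and $(g,I,J,K)$ is hyperK\"ahler;
  \item[{\rm (ii)}] $\nu=-1$ and $M$ is isomorphic to $M_B$, for an element
    $B\in\spn$ which is unique up to conjugation;
  \item[{\rm (iii)}] $\nu=-1$, $u\equiv1$, and the universal cover of $M$ is
    the cusp over a complete simply connected transversely hyperK\"ahler
    manifold.
  \end{enumerate}
  Conversely, every $M_B$ and every such cusp is a complete hHqK manifold.
\end{theorem}

\begin{proof}
  The converse is Lemma~\ref{lem:MB} and Proposition~\ref{prop:cusp}(a).
  The three cases are distinguished by $\nu$ and~$u$.

  We first bound the Lee form.  Suppose that $u$ takes a value $u_0>0$ with
  $u_0+\nu>0$, and follow the maximal integral curve of $-\xi$ from such a
  point.  By \eqref{eq:ode}, $\dot u=u(u+\nu)\geqslant u_0(u_0+\nu)$ along
  this curve.  Its speed is $\sqrt u$, so its length is at most
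  \[
    \int_{u_0}^\infty\frac{du}{\sqrt u\,(u+\nu)}<\infty.
  \]
  By completeness the curve stays in a compact set.  It is therefore defined
  for all positive time and $u$ is bounded on it, contradicting the lower
  bound on~$\dot u$.  Thus at each point $u=0$ or $u\leqslant-\nu$.

  If $\nu\geqslant0$, it follows that $\varphi=0$.  Equations
  \eqref{eq:nabla} and \eqref{eq:curv} then give~(i).  Otherwise scale so
  that $\nu=-1$.  Now $u\leqslant1$, so $\xi$ has a global flow~$\Psi_t$.  If
  $u\equiv1$, Proposition~\ref{prop:cusp} gives~(iii).

  In the remaining case, let $U$ be a component of $\{u<1\}$.  It is
  invariant under $\Psi_t$, by~\eqref{eq:ode}.  Theorem~\ref{thm:local}
  provides a positive definite hyperK\"ahler metric $g_0$ on $U$ with
  \[
    \Psi_t^*\omega_A^0=e^t\omega_A^0,\qquad \Psi_t^*g_0=e^tg_0,\qquad
    s:=g_0(\xi,\xi)=\frac u{1-u}.
  \]
  We do not yet know that $g_0$ is complete.  However, for $p\in U$ we have
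  $u(\Psi_tp)\leqslant s(\Psi_tp)=e^ts(p)$.  So the backward orbit of $p$
  has finite $g$-length, and converges in $M$ to a zero of~$\xi$.  This zero
  lies in $\{u<1\}$ and in the closure of $U$, hence in~$U$.

  Let $o\in U$ be any zero of $\xi$, and identify $(T_oM,\omega_A^0)$ with
  $\HH^n$.  The maps $e^{-t/2}d\Psi_t$ preserve the three forms at $o$, so
  \[
    (d\Psi_t)_o=e^{t(\frac12+B)}\qquad\text{for some }B\in\spn.
  \]
  Homotheties commute with the exponential map $\exp_o$ of~$g_0$.  Hence
  $\Psi_t$ contracts a small normal ball to $o$ as $t\to-\infty$, and the
  set of points whose backward orbit converges to $o$ is open.  These sets
  partition the connected manifold~$U$.  Thus there is just one zero $o$ in
  $U$, and all backward orbits in $U$ converge to it.

  We may now use the classical argument for contracting homotheties, cf.\
  Kobayashi \cite{Kobayashi}.  The curvature $R^0$ of $g_0$ satisfies
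  $|R^0|(p)=e^t|R^0|(\Psi_tp)$.  Letting $t\to-\infty$ shows that $g_0$ is
  flat.  So on a small ball $\exp_o$ is an isomorphism of hyperK\"ahler
  structures.  Define
  \[
    E\colon\HH^n\to U,\qquad
    E(x)=\Psi_t\bigl(\exp_o(e^{-t(\frac12+B)}x)\bigr),
  \]
  which is independent of $t$ once $t$ is large.  This map preserves the
  hyperK\"ahler forms and sends $\frac12x+Bx$ to~$\xi$.  It is injective,
  since the same $t$ may be used for any two points.  It is surjective,
  since each backward orbit enters the small ball.

  By the last statement of Theorem~\ref{thm:local}, $E$ is an isomorphism
  from $M_B$ to $U$ with its original hHqK structure.  So $(U,g)$ is
  complete, by Lemma~\ref{lem:MB}.  A complete open submanifold of a
  connected Riemannian manifold is the whole manifold, and therefore $U=M$.

  Finally, an isomorphism $M_B\to M_{B'}$ preserves $\xi$ and the
  forms~$\omega_A^0$.  It is thus an element of $\SP(n)$ conjugating $B$
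  to~$B'$.
\end{proof}

On a hyper-Hermitian four-manifold the Weyl tensor always annihilates the
K\"ahler forms, see \cite{Boyer}.  Also, a four-dimensional cusp has
constant curvature.  For $n=1$ we therefore obtain:

\begin{theorem}
  A complete Einstein hyper-Hermitian four-manifold is hyperK\"ahler, or has
  constant negative curvature, or is homothetic to $(\RR^4,g_B)$ for some
  non-zero $B\in\mathfrak{sp}(1)$.\qed
\end{theorem}

\section{Curvature and Comments}
\label{sec:curv}

It remains to compare the $g_B$ as Riemannian metrics.  We look first at
infinity and then at the origin.

\begin{proposition}
  \label{prop:infinity}
  The curvature tensor of $g_B$ tends to that of $\HH H^n$ at infinity, in
  suitable orthonormal frames.  In particular it is bounded.  Given
  $\varepsilon>0$, the sectional curvatures of $g_B$ lie in
  $[-1-\varepsilon,-\frac14+\varepsilon]$ for all sufficiently small~$B$.
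\end{proposition}

\begin{proof}
  Use the flow of $\xi$ to identify $\HH^n\setminus\{0\}$ with
  $\RR\times S^{4n-1}$.  Then $\xi=\partial_t$ and $\rho:=e^{-t/2}=1/|x|$.
  By homogeneity,
  \[
    \lambda_A=e^t\eta_A,\qquad s=e^ts_1,\qquad \xi^\flat=s\,(dt+\beta),
  \]
  and the part of $g_0$ orthogonal to $\HH\xi$ is $e^th$.  Here $\eta_A$,
  $\beta$, $h$ and $s_1>0$ are pulled back from the sphere and depend
  smoothly on~$B$.  With $w=1+\rho^2/s_1$, equation \eqref{eq:gB} becomes
  \[
    g_B=w^{-1}(dt+\beta)^2+\rho^{-2}h+w\rho^{-4}\sum_A\eta_A^2.
  \]
  The tangent bundle of the sphere is the sum of $\ker h$ and
  $\mathcal D=\bigcap\ker\eta_A$.  As
  $\omega_A^0=e^t(dt\wedge\eta_A+d\eta_A)$, the structure $(h,d\eta_A)$ on
  $\mathcal D$ is hyper-Hermitian.  Let $z_A$ be the frame of $\ker h$ dual
  to the~$\eta_A$.  Locally on $S^{4n-1}\times\spn$, choose a smooth
  $h$-orthonormal frame $e_i$ of $\mathcal D$ in which
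  $c^A_{ij}=d\eta_A(e_i,e_j)$ are the standard constants of $\HH^{n-1}$.

  Now consider the frame $E_0=\partial_t$, $E_i=\rho e_i$, $Z_A=\rho^2z_A$.
  Its inner products and structure functions are smooth in $\rho$, in the
  point of the sphere and in $B$, up to $\rho=0$.  At $\rho=0$ the frame is
  orthonormal, and the only non-zero structure functions are those of
  \[
    [E_0,E_i]=-\tfrac12E_i,\qquad [E_0,Z_A]=-Z_A,\qquad
    [E_i,E_j]=-\sum_Ac^A_{ij}Z_A.
  \]
  Since $E_0=-\frac12\rho\,\partial_\rho$, differentiating a smooth function
  along the frame gives a smooth function vanishing at $\rho=0$.  By the
  Koszul formula, the curvature components extend smoothly to $\rho=0$, with
  values that do not depend on~$B$.  Taking $B=0$ identifies these values as
  the curvature of $\HH H^n$.

  Consequently, the pointwise maximum and minimum of the sectional curvature
  extend continuously to $\overline{\HH^n}\times\spn$, where
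  $\overline{\HH^n}$ is the radial compactification.  For $B=0$ they lie in
  $[-1,-\frac14]$.  The remaining claims follow by compactness.
\end{proof}

At the origin, $(g_B,I,J,K)$ agrees with the flat structure.  For a tangent
vector $v$ there, put $\mu_A(v)=g_0(Bv,Av)$.

\begin{lemma}
  \label{lem:origin}
  For a unit vector $v$ at the origin,
  \begin{equation}
    \label{eq:origin}
    \sec(v,Iv)=-1+4\mu_I(v)^2-2\mu_J(v)^2-2\mu_K(v)^2.
  \end{equation}
  The same holds after any constant rotation of $I,J,K$.
\end{lemma}

\begin{proof}
  For an endomorphism $C$, write $q(C)=g_0(Cx,\cdot)^2$.  Then
  \[
    g_B=g_0-q(\tfrac12+B)+\sum_Aq(\tfrac12A+AB)+O(|x|^4).
  \]
  The first derivatives of $g_B$ vanish at the origin.  So for orthonormal
  $v,y$ the sectional curvature there is
  $\partial_v\partial_yg_{vy}-\frac12\partial_v^2g_{yy}
  -\frac12\partial_y^2g_{vv}$.  If $g_0(C\cdot,\cdot)$ has symmetric part $S$
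  and skew part $W$, then $q(C)$ contributes
  \[
    S(v,v)S(y,y)-S(v,y)^2-3W(v,y)^2.
  \]
  Take $y=Iv$ and note that each $AB$ is symmetric.  The term
  $-q(\frac12+B)$ gives $-\frac14+3\mu_I^2$, and the term with $A=I$ gives
  $\mu_I^2-\frac34$.  The terms with $A=J$ and $A=K$ each give
  $-\mu_J^2-\mu_K^2$.
\end{proof}

\begin{proposition}
  \label{prop:distinct}
  For $B\ne0$, the metric $g_B$ is not locally homogeneous.  Two metrics
  $g_B$ and $g_{B'}$ are isometric if and only if $B$ and $B'$ are conjugate
  under $\SP(n)$.
\end{proposition}

\begin{proof}
  Let $B\ne0$.  Diagonalising $IB$ gives a unit vector with $Bv=bIv$ and
  $b\ne0$.  By Lemma~\ref{lem:origin}, $\sec(v,Jv)=-1-2b^2$.  By
  Proposition~\ref{prop:infinity}, the set of points at which some sectional
  curvature is at most $-1-2b^2$ is compact, and it contains the origin.
  This proves the first claim, and shows that the isometry group $G$ of
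  $g_B$ is compact.

  Next we show that the origin is determined by the metric.  The map
  $\kappa(x)=-x$ is an isometry fixing only the origin.  Killing fields that
  are even under $\kappa$ vanish there.  If a Killing field is odd, the
  closure of its flow is a torus on which $\kappa$ acts by inversion.  The
  orbit of the origin is then a torus, of dimension $k$ say, containing
  $2^k$ fixed points of~$\kappa$.  So $k=0$.  Hence the identity component
  $G^0$ fixes the origin.  It fixes no other point, because it contains a
  maximal torus of $\SP(n)$ commuting with~$B$.

  Now let $f$ be an isometry from $g_B$ to $g_{B'}$.  By the above,
  $B'\ne0$ and $f(0)=0$.  Also $f$ preserves the quaternionic structures.
  Indeed, for $n\geqslant2$ the metrics are irreducible, not Ricci-flat and
  not locally symmetric, so their holonomy is exactly $\SP(n)\SP(1)$ by
  Berger's theorem, see \cite[Chapters~10 and~14]{Besse}.  For $n=1$, the
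  quaternionic structure at the origin is the only half of $\Lambda^2$ on
  which the Weyl tensor vanishes.  Thus $df_0\in\SP(n)\SP(1)$.

  The group $\SP(1)$ preserves each metric \eqref{eq:gB}.  So after
  conjugating $B'$ we may assume that $df_0$ is the identity.  Equation
  \eqref{eq:origin} determines the trace-free part of $\mu(v)\otimes\mu(v)$,
  and hence the vector $\mu(v)\in\RR^3$ up to sign.  As $\mu$ is polynomial
  in $v$, it is determined up to one overall sign.  Therefore $B'=\pm B$.
  Finally, $-B$ is conjugate to $B$ in $\SP(n)$, and conjugate elements
  clearly give isometric metrics.
\end{proof}

Conjugacy classes in $\spn$ are parameterised by
$b_1\geqslant\dots\geqslant b_n\geqslant0$.  Combining
Theorem~\ref{thm:complete} with Propositions~\ref{prop:cusp}(c),
\ref{prop:infinity} and~\ref{prop:distinct}, we obtain the statement that
replaces the conjecture of~\cite{AMP}.

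\begin{theorem}
  Let $g$ be a complete simply connected quaternionic K\"ahler metric of
  dimension $4n\geqslant4$, with $\nu=-1$ and with sectional curvature
  bounded above or below.  Then $g$ has a compatible hypercomplex structure
  if and only if it is isometric to one of the metrics~$g_B$.  These form a
  family of pairwise non-isometric metrics indexed by
  $b_1\geqslant\dots\geqslant b_n\geqslant0$.  Only $b_1=0$ gives a
  symmetric space, and all members with $b_1$ small have pinched negative
  curvature.\qed
\end{theorem}

We close with a comment on the metrics themselves.  For $n=1$ they are
$\mathrm U(2)$-invariant self-dual Einstein metrics on the ball, of the kind
found by Pedersen \cite{Pedersen}; local hypercomplex structures for those
metrics appear in \cite{AG}.  Galicki \cite{Galicki} obtained complete
higher-dimensional analogues of Pedersen's metrics as quaternionic K\"ahler
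quotients of $\HH H^{n+1}$, see also \cite{BCGP}.  We expect the $g_B$ to be
among these quotients, but have neither proved nor used this.  The
contribution here is that they are globally hypercomplex and that, apart
from the quotients of cusps, no other complete quaternionic K\"ahler metric
of non-zero scalar curvature is.

\end{document}
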